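\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Optimal data placements for triple replication\\ by an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data placement for triple replication stores each of $b$ files on three of $v$ servers, which fail independently with a common probability. It is optimal if it minimizes the variance of the number of available files for every value of this probability. Building on work of Wei, Ge and Colbourn, Liu and Zhou proved that optimal placements exist, apart from some open cases with $v\equiv4\pmod{24}$ or $v=50,74$. We give a short, self-contained proof that has no exceptions. An exchange argument along Euler trails removes repeated blocks and equalizes the loads of the servers without harming the balance of pairs. It then suffices to superimpose slightly modified copies of the triple systems of Bose and Skolem. The proof also yields all well-balanced and nearly well-balanced triple systems, with no recursive construction and no computer search.

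\medskip\noindent{\bf Keywords}: data placement, optimal, triple system, nearly well-balanced, repeated block, Euler trail
\end{abstract}

\section{Introduction}

A distributed storage system guards against failures by keeping each file on several servers. When there are three copies, a placement of $b$ files on a set $V$ of $v$ servers is a multiset $\F$ of $b$ three-element subsets of $V$, called \emph{blocks}. We call $\F$ a \emph{triple system}, or a TS$(v;b)$. It is \emph{simple} if no block is repeated.

Suppose that the servers fail independently with a common probability. A file is available if at least one of its servers is working. The expected number of available files does not depend on $\F$, but the variance does. A placement is \emph{optimal} if it has the least variance for all failure probabilities at once. Jean-Marie, Roche, Boudet and Baert posed the following conjecture, for any number $k$ of copies.

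\begin{conjecture}[\cite{JRBB}]\label{conj}
Whenever $v\ge k$, some placement of $b$ blocks of size $k$ on $v$ points is optimal.
\end{conjecture}

For $X\subseteq V$, the \emph{degree} $\lambda_X$ is the number of blocks containing $X$. We abbreviate $\{x,y\}$ to $xy$ and $\{x,y,z\}$ to $xyz$, and put
$$S_j(\F)=\sum_{|X|=j}\lambda_X^2\qquad(j=1,2,3).$$
The system is \emph{$j$-balanced} if the degrees of any two $j$-subsets differ by at most one. Since the sum of these degrees is fixed by $b$, a $j$-balanced system minimizes $S_j$, and if one exists then every minimizer is $j$-balanced. A system that is $j$-balanced for $j=1,2,3$ is \emph{well-balanced}, or a WBTS$(v;b)$. The next observation is due to Bermond, Jean-Marie, Mazauric and Yu.

\begin{lemma}[\cite{BJMY}]\label{var}
A TS$(v;b)$ that minimizes each of $S_1,S_2,S_3$ is optimal.
\end{lemma}

\begin{proof}
Let the failure probability be $1/\xi$, where $\xi\ge1$. Files with blocks $B$ and $B'$ are both unavailable with probability $\xi^{|B\cap B'|-6}$. Also $\xi^{|B\cap B'|}=\sum_{X\subseteq B\cap B'}(\xi-1)^{|X|}$. Hence the variance is
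$$\xi^{-6}\sum_{B,B'\in\F}\bigl(\xi^{|B\cap B'|}-1\bigr)=\xi^{-6}\sum_{j=1}^3S_j(\F)(\xi-1)^j.\qedhere$$
\end{proof}

Put $N=\binom v2$. Wei, Ge and Colbourn \cite{WGC} proved that a WBTS$(v;b)$ exists unless $3b=\lambda N+\varepsilon$ for integers $\lambda,\varepsilon$ satisfying one of the following:
\begin{itemize}
\item[(C1)] $\lambda(v-1)$ is even and $1\le|\varepsilon|\le2$;
\item[(C2)] $\lambda(v-1)$ is odd and $|\varepsilon|<v/2$.
\end{itemize}
These are the two conditions of Liu and Zhou \cite{LZ}, rewritten in terms of $\varepsilon$; note that (C1) forces $v\equiv2\pmod3$. For such parameters, Liu and Zhou introduced nearly well-balanced triple systems (NWBTSs) and showed that they are optimal. They constructed NWBTSs in all cases except (C2) with $v\equiv4\pmod{24}$ or $v=50,74$. Their proof uses several kinds of partitionable candelabra systems, fan designs and long lists of small designs.

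In this article we prove that a WBTS or an NWBTS exists for all $v\ge3$ and all $b$ (Theorem \ref{main}). In particular, Conjecture \ref{conj} holds for $k=3$. We use no existence theorem from \cite{LZ,WGC} or from any other work on designs. The constructions in \cite{LZ} are difficult mainly because their layers must be pairwise disjoint. We allow the layers to overlap, and even to coincide, and we remove the repeated blocks afterwards by one general argument.

Exchanging two points along alternating paths is an old idea. Andersen, Hilton and Mendelsohn \cite{AHM} used it to equalize point degrees in partial Steiner triple systems, and it was developed further in \cite{BHM,Bryant}. Wei, Ge and Colbourn \cite{WGC} showed that $1$-balance can always be added to $2$- and $3$-balance. Colbourn and Ling \cite{CL} settled the existence of triple systems that are $1$- and $2$-balanced, with no condition on repeated blocks. The step that appears to be new is the removal of repeated blocks by exchanges (Lemma \ref{sep} and Theorem \ref{simple}).

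The article is arranged as follows. Section 2 gives lower bounds for $S_2$ and calls a system tight when it attains them. Section 3 turns a tight system into a simple, $1$-balanced one. Section 4 constructs tight systems with repeated blocks allowed. Section 5 deduces the main theorems.

\section{Combinatorial descriptions}

The bounds and defect graphs in this section come from \cite{BJMY,LZ}; we include the short proofs. For $v=3$ there is only one TS$(v;b)$, and it is well-balanced, so from now on $v\ge4$. Under (C1) or (C2) we then have $|\varepsilon|<N/2$. Thus $\lambda$ is the unique integer nearest to $3b/N$, and the two conditions exclude each other.

Given a TS$(v;b)$ and an integer $\lambda$, define the \emph{defect} of a pair by $\delta_{xy}=\lambda_{xy}-\lambda$, and put
$$\varepsilon=\sum_{xy}\delta_{xy}=3b-\lambda N,\qquad \sigma=\sum_{xy}\delta_{xy}^2.$$
Under (C1) or (C2), we use the $\lambda$ given by that condition. We have
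\begin{gather}
S_2=\lambda^2N+2\lambda\varepsilon+\sigma,\qquad \sigma\ge|\varepsilon|,\qquad\sigma\equiv\varepsilon\pmod2,\label{e1}\\
\sum_{y\ne x}\delta_{xy}=2\lambda_x-\lambda(v-1)\qquad(x\in V).\label{e2}
\end{gather}
Moreover $\sigma=|\varepsilon|$ if and only if the defects all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. The \emph{defect graph} $D$ consists of the pairs with nonzero defect.

\begin{lemma}\label{lower}
Every TS$(v;b)$ has $\sigma\ge|\varepsilon|+2$ under (C1), and $\sigma\ge v/2$ under (C2). In neither case is it $2$-balanced.
\end{lemma}

\begin{proof}
Under (C1), if $\sigma=|\varepsilon|$ then $D$ has one or two edges, of defect $\pm1$. Some point lies on exactly one of them, which contradicts the parity in (\ref{e2}). So $\sigma\ge|\varepsilon|+2$ by (\ref{e1}). Under (C2), equation (\ref{e2}) shows that every point lies in a pair of odd defect, so there are at least $v/2$ such pairs. In both cases $\sigma>|\varepsilon|$, whereas a $2$-balanced system has $\sigma=|\varepsilon|$ when $\lambda$ is nearest to $3b/N$.
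\end{proof}

We call a TS$(v;b)$ \emph{tight} if it is $2$-balanced, or (C1) holds and $\sigma=|\varepsilon|+2$, or (C2) holds and $\sigma\le v/2+1$.

\begin{lemma}\label{tight}
\begin{enumerate}
\item[(i)] If a tight TS$(v;b)$ exists, then the tight systems are exactly those that minimize $S_2$.
\item[(ii)] If $\sigma\le v/2+1$ for some $\lambda$ with $\lambda(v-1)$ odd, then the system is tight.
\item[(iii)] Let $\F$ be tight and let $c(v-1)$ be even. A system with pair degrees $c+\lambda_{xy}$ is tight, and so is a system with pair degrees $c-\lambda_{xy}$.
\item[(iv)] In a tight system with $b\le\frac12\binom v3$, the degrees of any two distinct pairs have sum at most $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lower} and (\ref{e1}). In (ii), either $|\varepsilon|<v/2$ and (C2) holds, or $\sigma\le|\varepsilon|+1$, in which case $\sigma=|\varepsilon|$ and the system is $2$-balanced. For (iii), replace $\lambda$ by $c\pm\lambda$; the defects at most change sign.

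In (iv), the average pair degree is $3b/N\le(v-2)/2$. If the system is $2$-balanced, every pair has degree at most $(v-1)/2$. Otherwise $\lambda<3b/N+\frac12$, so $2\lambda\le v-2$, and it is enough to see that any two defects have sum at most $2$. Under (C1) this holds because $\sigma\le4$. Under (C2) at least $v/2$ defects are odd and $\sigma\le v/2+1$, so all defects lie in $\{0,\pm1\}$.
\end{proof}

Following \cite{LZ}, a TS$(v;b)$ satisfying (C1) or (C2) is \emph{nearly well-balanced}, or an NWBTS$(v;b)$, if it is $3$-balanced, all its defects lie in $\{0,\pm1\}$, and $D$ has the following form.
\begin{itemize}
\item Under (C1), $D$ is a triangle if $|\varepsilon|=1$ and a $4$-cycle if $|\varepsilon|=2$.
\item Under (C2), $D$ spans $V$. It is either a perfect matching, or the vertex-disjoint union of a matching and a star $K_{1,3}$ in which both signs of defect occur.
\end{itemize}
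The number of edges of each sign is determined by $\varepsilon$. These are the graphs denoted $G_\varepsilon$ and $H^0_{v,\varepsilon},H^1_{v,\varepsilon},H^2_{v,\varepsilon}$ in \cite{LZ}.

\section{Removing repeated blocks}

\subsection{Colourings and exchanges}

A \emph{colouring} of a loopless multigraph makes each edge red or blue. Let $d(z)$ be the number of red edges at $z$ minus the number of blue edges at $z$. The \emph{cost} of the colouring is $\sum_z\lfloor d(z)^2/4\rfloor$, so it is zero exactly when $|d|\le1$ everywhere. A connected multigraph is \emph{bad} if all its vertices have even degree and it has an odd number of edges.

\begin{lemma}\label{euler}
\begin{enumerate}
\item[(i)] Every colouring of a bad multigraph has odd cost.
\item[(ii)] The minimum cost of a multigraph equals its number of bad components. It is attained by a colouring in which the numbers of red and blue edges differ by at most one.
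\item[(iii)] Let $K$ be connected, and suppose that $K$ is bad or has a vertex of odd degree. For each vertex $u$ there is a colouring with $d(u)\in\{1,2\}$ and $|d|\le1$ at all other vertices. Here $d(u)=2$ if and only if $u$ has even degree.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each $d(z)$ is even, so the cost has the parity of $\sum_zd(z)/2$. This sum is the number of red edges minus the number of blue edges, which is odd.

By Euler's theorem, a component whose degrees are all even is a closed trail, which may start at any vertex. Any other component splits into open trails such that each vertex of odd degree is an end of exactly one of them. Colour each trail alternately. Then $|d|\le1$ everywhere, except that $|d|=2$ at the starting vertex of a bad component. On each trail the two colour classes differ in size by at most one. By swapping the colours on suitable trails we get the same for the whole graph. With (i), this proves (ii).

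For (iii), start the closed trail at $u$ if $K$ is bad. If $K$ has a vertex of odd degree and $u$ has even degree, choose a trail through $u$ and swap the colours on the part following one visit to $u$. Finally, swap all colours if $d(u)<0$.
\end{proof}

Let $\F$ be a TS$(v;b)$ and let $x,y$ be distinct points. Define a coloured multigraph $G_{xy}$ on $V\setminus\{x,y\}$ by joining $z$ and $w$ with $|\lambda_{xzw}-\lambda_{yzw}|$ edges. These edges are red if $\lambda_{xzw}>\lambda_{yzw}$, and blue otherwise. Each red edge $zw$ stands for a surplus block $xzw$, and each blue edge for a surplus block $yzw$.

Any recolouring of $G_{xy}$ gives a new TS$(v;b)$, say $\F'$: replace $x$ by $y$, or $y$ by $x$, in the block belonging to each edge that changes colour. Only blocks containing exactly one of $x,y$ are affected. Primes will denote degrees in $\F'$.

\begin{lemma}\label{recolour}
For the system $\F'$ obtained by recolouring $G_{xy}$, the following hold.
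\begin{enumerate}
\item[(i)] $d(z)=\lambda'_{xz}-\lambda'_{yz}$, and $S_2$ changes by twice the change in cost.
\item[(ii)] $S_3(\F')\le S_3(\F)$, with strict inequality if two parallel edges receive different colours.
\item[(iii)] $\lambda'_x-\lambda'_y$ is the number of red edges minus the number of blue edges. The sum $\lambda_x+\lambda_y$ and the degrees of the other points do not change.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity $2(\alpha^2+\beta^2)=(\alpha+\beta)^2+(\alpha-\beta)^2$. The only pair degrees that can change are $\lambda_{xz}$ and $\lambda_{yz}$ with $z\ne x,y$. Their sum is fixed and their difference is $d(z)$, whose parity is fixed. This gives (i). Likewise $\lambda_{xzw}+\lambda_{yzw}$ is fixed, and $|\lambda_{xzw}-\lambda_{yzw}|$ is largest exactly when all the edges $zw$ have one colour, as they do at the start. This gives (ii). Part (iii) is immediate.
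\end{proof}

\subsection{Extremal systems}

Call a TS$(v;b)$ \emph{extremal} if it minimizes $S_2$ and, subject to this, minimizes $S_3$. By Lemma \ref{recolour}, each $G_{xy}$ of an extremal system is coloured at minimum cost, and any other colouring of minimum cost again gives an extremal system.

\begin{lemma}\label{sep}
Let $\F$ be extremal, and let $x,y,z,w$ be distinct points with $\lambda_{xzw}\ge\lambda_{yzw}+2$. Let $G^-$ be $G_{xy}$ with two of the edges $zw$ deleted. Then
\begin{enumerate}
\item[(i)] $z$ and $w$ lie in different components $Z$ and $W$ of $G^-$, at least one of which is bad;
\item[(ii)] $\lambda_{xyu}$ has the same value for all vertices $u$ of $Z\cup W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend any colouring of $G^-$ to $G_{xy}$ by giving the two deleted edges different colours. This leaves $d$ unchanged and gives a system with smaller $S_3$. As $\F$ is extremal, that system has larger $S_2$. By Lemma \ref{euler}(ii), $G^-$ therefore has more bad components than $G_{xy}$.

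Deleting the two edges preserves the parity of every degree and of the number of edges. So the component $K$ of $G_{xy}$ containing $zw$ must fall into two components $Z\ni z$ and $W\ni w$, one of which is bad. This proves (i).

By symmetry let $Z$ be bad. If $W$ had only even degrees and an even number of edges, then $K$ would be bad and the number of bad components would not have grown. So $W$ is bad or has a vertex of odd degree. In both cases $K$ is not bad, so its present cost is $0$.

Suppose that (ii) fails. Then there are $u\in Z$ and $u'\in W$ with $\lambda_{xyu}\ne\lambda_{xyu'}$. By Lemma \ref{euler}(iii), recolour $Z$ and $W$ so that
$$d(u)=2,\qquad d(u')=-s\ \text{ with } s\in\{1,2\},$$
and $|d|\le1$ at their other vertices. Give the two deleted edges different colours. The cost of $K$ is now $s$. Hence the resulting system $\F'$ satisfies
$$S_2(\F')=S_2(\F)+2s,\qquad S_3(\F')<S_3(\F).$$

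Now consider the graph $G_{uu'}$ of $\F'$, and write $d^*$ for its function $d$. Blocks containing both $x$ and $y$ were not altered, so $x$ and $y$ are adjacent in this graph. Let $K^*$ be their component. We have
$$d^*(x)-d^*(y)=(\lambda'_{xu}-\lambda'_{xu'})-(\lambda'_{yu}-\lambda'_{yu'})=d(u)-d(u')=2+s.$$
If $s=1$, then one of $d^*(x),d^*(y)$ is odd and one has absolute value at least $2$. So $K^*$ is not bad and has cost at least $1$. If $s=2$, then $x$ and $y$ together contribute at least $2$ to the cost, and if $K^*$ is bad its cost is at least $3$ by Lemma \ref{euler}(i).

In each case, recolouring $K^*$ at minimum cost saves at least $s$. The system so obtained has $S_2\le S_2(\F)$ and $S_3<S_3(\F)$, a contradiction.
\end{proof}

\begin{theorem}\label{simple}
Let $\F$ be an extremal TS$(v;b)$ in which the degrees of any two distinct pairs have sum at most $v$. Then $\F$ is simple.
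\end{theorem}

\begin{proof}
Suppose that $T=x_1x_2x_3$ is a repeated block. For $u\notin T$, let $t_i(u)$ be the degree of the triple obtained from $T$ by replacing $x_i$ with $u$. Call $u$ \emph{free} if $t_1(u)=t_2(u)=t_3(u)=0$, and \emph{attached} otherwise. Below, $(i,j,k)$ is any ordering of $1,2,3$.

\medskip\noindent\emph{Step 1: there is a free point.}
If $t_i(y)=0$, then Lemma \ref{sep} applies to $(x,y,z,w)=(x_i,y,x_j,x_k)$, and part (ii) gives $t_j(y)=t_k(y)$. So at least two of the $t_i$ are positive at every attached point. If all $v-3$ points outside $T$ were attached, the three pairs in $T$ would have total degree at least $6+2(v-3)=2v$. By hypothesis this total is at most $3v/2$.

\medskip\noindent\emph{Step 2: every point outside $T$ is free.}
Let $y$ be free and $u$ attached. Write $t_i=t_i(u)$ and $s_i=\lambda_{x_iyu}$. In $G_{x_iy}$, the vertex $u$ is adjacent to $x_j$ if and only if $s_j\ne t_k$. Apply Lemma \ref{sep} to $(x_i,y,x_j,x_k)$. By (i), $u$ is not adjacent to both $x_j$ and $x_k$. If $s_i>0$, then $\lambda_{x_iyu}\ne0=\lambda_{x_iyx_j}$, so by (ii), $u$ is adjacent to neither. Thus
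\begin{gather}
s_j=t_k\quad\text{or}\quad s_k=t_j;\label{e3}\\
\text{if } s_i>0,\text{ then } s_j=t_k\text{ and } s_k=t_j.\label{e4}
\end{gather}
Number the points of $T$ so that $t_2,t_3>0$. By (\ref{e3}) with $i=1$, one of $s_2,s_3$ is positive, say $s_2$. By (\ref{e4}) with $i=2$, we get $s_1=t_3>0$ and $s_3=t_1$. By (\ref{e4}) with $i=1$, we get $s_3=t_2$. Hence $t_1>0$ and $s_1>0$.

So all three $t_i$ are positive at every attached point $u$, and $x_1yu$ is a block for every free point $y$. If there are $n\ge1$ attached points and $u$ is one of them, then
$$\lambda_{x_1x_2}\ge2+n,\qquad\lambda_{x_1u}\ge2+(v-3-n).$$
These degrees have sum at least $v+1$, contrary to the hypothesis.

\medskip\noindent\emph{Step 3: a final exchange.}
Write $T=xzw$. By Step 2, $\lambda_{xzu}=\lambda_{xwu}=\lambda_{zwu}=0$ for all $u\notin T$. In particular $x$ is isolated in $G_{zw}$. Take any other component $K$ of $G_{zw}$, and a vertex $y$ of $K$ such that $K-y$ is connected or empty (for example, a leaf of a spanning tree).

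Apply Lemma \ref{sep} to $(x,y,z,w)$. By the symmetry between $z$ and $w$, we may assume that $Z$ is bad. Then $z$ lies on a cycle of $Z$, possibly of length two. Let $zu_1$ and $zu_2$ be the edges of this cycle at $z$. The rest of the cycle is a path $R$ from $u_1$ to $u_2$ avoiding $z$ and $w$, which is a single vertex if $u_1=u_2$.

Since $\lambda_{xzu_i}=0$, the two edges stand for blocks $yzu_1$ and $yzu_2$. Since $u_i$ is not adjacent to $w$, we have $\lambda_{ywu_i}=\lambda_{xwu_i}=0$. So these two blocks give two edges $yu_1$ and $yu_2$ of $K$.

We claim that some minimum-cost colouring of $K$ gives these two edges different colours. Move their ends at $y$ to a new vertex $y'$, and delete $y$ if it becomes isolated. The new graph is connected by the choice of $y$, and it is bad if and only if $K$ is. By Lemma \ref{euler} it has a colouring with $|d|\le1$ everywhere, except that $d(u_1)=2$ if it is bad. As $y'$ has degree two, $d(y')=0$. Identifying $y'$ with $y$ proves the claim.

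This recolouring of $K$ gives an extremal system $\F'$ in which $yzu_1$ and $ywu_2$ are blocks, after exchanging the names $u_1,u_2$ if necessary. The degrees of $xzw$, $yzw$, $xzu_1$ and $xwu_2$ have not changed, nor have those of the triples avoiding $z$ and $w$. Hence the graph $G_{xy}$ of $\F'$ contains the edge $zu_1$, the path $R$ and the edge $u_2w$. This contradicts Lemma \ref{sep}(i) for $\F'$.
\end{proof}

\begin{corollary}\label{upgrade}
If $b\le\frac12\binom v3$ and a tight TS$(v;b)$ exists, then there is one that is also simple and $1$-balanced.
\end{corollary}

\begin{proof}
Choose an extremal system with $S_1$ as small as possible. It is tight by Lemma \ref{tight}(i), and simple by Lemma \ref{tight}(iv) and Theorem \ref{simple}. If $\lambda_x\ge\lambda_y+2$, recolour $G_{xy}$ as in Lemma \ref{euler}(ii). The new system is extremal, and it has smaller $S_1$ by Lemma \ref{recolour}(iii). This is a contradiction.
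\end{proof}

\section{Existence of tight systems}

In this section blocks may be repeated freely. We write $+$ for the union of multisets. A \emph{part} of a system is any submultiset of its blocks.

\subsection{Systems of index one with a hole}

The next lemma adapts the constructions of Bose \cite{Bose} and Skolem \cite{Skolem}, and the $6n+5$ construction, all in the quasigroup form given in \cite[Chapter 1]{LR}. Let $h=0,0,2,0,4,5$ according as $v\equiv0,1,2,3,4,5\pmod6$, and let $H$ be an $h$-subset of $V$.

\begin{lemma}\label{layers}
\begin{enumerate}
\item[(i)] If $v$ is odd, there is a system $\cL$ in which the pairs inside $H$ have degree $0$ and all other pairs have degree $1$.
\item[(ii)] If $v=6m+h$ is even and $0\le j\le m$, there is a system $\cL_j$ with the degrees described in (i), except on a perfect matching of $V\setminus H$. In this matching, $3j$ pairs have degree $2$ and the remaining pairs have degree $0$.
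\end{enumerate}
\end{lemma}

\begin{proof}
Let $\circ_i$ $(i\in\Z_3)$ be commutative quasigroup operations on $\Z_n$. On $\Z_n\times\Z_3$, take the blocks
$$\{(x,i),(y,i),(x\circ_iy,i+1)\}\qquad(x\ne y).$$
They cover every pair exactly once, except for the pairs $\{(x,i),(x\circ_ix,i+1)\}$, which are uncovered.

We also use the following trade. Suppose that the matching of $\cL_0$ contains three different pairs $pp',qq',rr'$ and that $pqr$ is a block. Replace $pqr$ by $pp'q$, $qq'r$ and $rr'p$. Then $pp',qq',rr'$ acquire degree $1$, and $p'q,q'r,r'p$ acquire degree $2$. So we obtain every $\cL_j$ once $\cL_0$ has $m$ blocks whose $3m$ points lie in different pairs of the matching.

\medskip\noindent\emph{Orders $6m$ and $6m+1$.}
Let $n=2m$ and $x\circ_iy=\pi(x+y)$, where $\pi$ is a permutation with $\pi(2x)=x$ for $0\le x<m$. Add the $m$ blocks $\{x\}\times\Z_3$ with $0\le x<m$. The uncovered pairs $\{(x+m,i),(x,i+1)\}$ form a perfect matching. This gives $\cL_0$, and the $m$ added blocks are suitable for the trade. Joining a new point to each pair of the matching gives $\cL$ for $v=6m+1$.

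\medskip\noindent\emph{Orders $6m+3$ and $6m+2$.}
Let $n=2m+1$ and $x\circ_iy=(x+y)/2$ for $i=0,1$. Define $\circ_2$ by $\rho(x)\circ_2\rho(y)=\rho((x+y)/2)$, where $\rho$ is a permutation fixing $0$. Adding all the blocks $\{x\}\times\Z_3$ gives $\cL$ for $v=6m+3$.

Now delete the point $(0,0)$ and the blocks through it. This uncovers the perfect matching whose $3m+1$ pairs are
$$\{(y,0),(y/2,1)\}\ \ (y\ne0),\qquad\{(0,1),(0,2)\},\qquad\{(\rho(x),2),(\rho(-x),2)\}\ \ (1\le x\le m).$$
Consider the blocks $\{(2k-1,1),(2k,1),(z_k,2)\}$ for $1\le k\le m$. The elements $z_k=(4k-1)/2$ are distinct, so we may choose $\rho$ such that every nonzero $z_k$ lies in $\rho(\{1,\dots,m\})$. Then the $3m$ points of these blocks lie in different uncovered pairs. Take the one remaining pair as $H$ and apply the trade.

\medskip\noindent\emph{Orders $6m+5$ and $6m+4$.}
Let $n=2m+1$ and $x\circ_iy=-(x+y)/2$. The uncovered pairs form a triangle on $\{0\}\times\Z_3$ and a hexagon on each of the $m$ sets $\{x,-x\}\times\Z_3$ with $x\ne0$. Label the vertices of each hexagon $1,\dots,6$ in cyclic order. Let $H$ consist of the triangle and the new points introduced next.

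For $v=6m+5$, join a new point to the pairs $12,34,56$ of every hexagon, and a second new point to $23,45,61$. For $v=6m+4$, take one new point $\infty$. On $m-j$ of the hexagons add the blocks $\infty12,\infty34,\infty56$, leaving $23,45,61$ uncovered. On the other $j$ hexagons add $123,456,\infty34,\infty61,\infty25$, so that $13,46,25$ acquire degree $2$.
\end{proof}

For even $v$, counting pairs gives $|\cL_j|=|\cL_0|+2j$. Put $\cP=\cL_0$, with matching $M$. Let $\cC$ be a copy of $\cL_m$, relabelled so that it has the same $H$ and its matching is also $M$. In $\cP+\cC$, the pairs inside $H$ have degree $0$ and all other pairs have degree $2$.

By Lemma \ref{tight}(iii), adding a system in which all pairs have the same degree preserves tightness. So for each $v$ it is enough to find tight systems of all sizes up to the size of one such nonempty system.

\subsection{The case $v\not\equiv2\pmod6$}

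\begin{lemma}\label{not2}
If $v\not\equiv2\pmod6$, a tight TS$(v;b)$ exists for every $b\ge0$.
\end{lemma}

\begin{proof}
For $v\equiv1,3\pmod6$, every part of $\cL$ is $2$-balanced, and all pairs have degree $1$ in $\cL$.

For $v\equiv5\pmod6$, let $H=\{1,\dots,5\}$. For $0\le c\le4$, let $\A_c$ consist of the first $c$ triples in the list $123,145,234,235$, and let $\A_{10-c}$ consist of the other $10-c$ triples of $H$. Let $\A_5$ consist of the five triples $\{i,i+1,i+2\}$ modulo $5$. With $\cL'$ ranging over the parts of $\cL$, the following systems have consecutive sizes:
\begin{gather*}
\A_0,\quad\A_1,\quad\A_2+\cL',\quad\cL+\A_3,\quad\cL+\A_4,\quad\cL+\A_5+\cL',\\
2\cL+\A_6,\quad2\cL+\A_7,\quad2\cL+\A_8,\quad2\cL+\A_9,\quad2\cL+\A_{10}+\cL'.
\end{gather*}
Those involving $\A_3,\A_4,\A_6,\A_7$ have $(\lambda,\varepsilon,\sigma)=(1,-1,3)$, $(1,2,4)$, $(2,-2,4)$, $(2,1,3)$, so they are tight. The others are $2$-balanced. In $3\cL+\A_{10}$ all pairs have degree $3$.

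For $v\equiv0\pmod6$, put $\hat\cP=\cP$ and $\hat\cC=\cC$. For $v\equiv4\pmod6$, add one triple of $H$ to $\cP$ to form $\hat\cP$, and add the other three to $\cC$ to form $\hat\cC$. In both cases all pairs have degree $2$ in $\hat\cP+\hat\cC$. Every part of $\hat\cP$ is $2$-balanced, and so is its sum with $\hat\cC$.

Only the sizes between $|\hat\cP|$ and $|\hat\cC|$ remain. For $v\equiv0\pmod6$, use $\cL_j$, and for $j<m$ also $\cL_j$ plus one triple containing an uncovered pair. For $v\equiv4\pmod6$, use $\cL_j$ plus one, two or three distinct triples of $H$. With $\lambda=1$, all these systems have $\sigma\le v/2+1$, so Lemma \ref{tight}(ii) applies.
\end{proof}

\subsection{The case $v\equiv2\pmod6$}

\begin{lemma}\label{is2}
If $v=6m+2$, a tight TS$(v;b)$ exists for every $b\ge0$.
\end{lemma}

\begin{proof}
Let $H=pq$ and fix a point $r\notin H$. Let $prs$ and $qrt$ be the blocks of $\cP$ containing $pr$ and $qr$; the points $p,q,r,s,t$ are distinct. Let $\cP^*$ be $\cP$ without these two blocks.

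For any pair $e$, relabelling $\cP+\cC$ gives a system $\I_e$ in which $e$ has degree $0$ and all other pairs have degree $2$. Similarly, relabelling $\I_{pr}+\I_{qr}+pqr+pqr$ gives a system $\J_e$ in which $e$ has degree $6$ and all other pairs have degree $4$. All pairs have degree $6$ in $\I_e+\J_e$, so it suffices to treat $0<3b<6N$.

\medskip\noindent\emph{Sizes given by $2$-balanced systems.}
In the system $\Y_k$ below, every pair has degree $2k$, except for the $k+3$ listed pairs, which have degree $2k+1$:
$$\begin{array}{l@{\qquad}l}
\Y_0=pqr, & pq,\ pr,\ qr;\\
\Y_1=\I_{pr}+pqr+prs, & pq,\ qr,\ ps,\ rs;\\
\Y_2=\I_{pr}+\I_{qr}+pqr+prs+qrt, & pq,\ ps,\ rs,\ qt,\ rt.
\end{array}$$
The pair $pq$ is covered by neither $\cP^*$ nor $\cC$. Each of the other listed pairs lies in $prs$ or $qrt$, so it is not in $M$ and is not covered by $\cP^*$. Hence $\Y_k+\cP'$ and $\Y_k+\cC+\cP'$ are $2$-balanced for every part $\cP'$ of $\cP^*$. Since $3|\cP^*|=N-3m-7$ and $3|\cC|=N+3m-1$, these systems give every $b$ with
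\begin{align*}
2kN+k+3&\le3b\le(2k+1)N-3m-4+k,\qquad\text{or}\\
(2k+1)N+3m+2+k&\le3b\le(2k+2)N-5+k,
\end{align*}
for $k=0,1,2$. The remaining values $3b=\lambda N+\varepsilon$ lie near an even or an odd multiple of $N$.

\medskip\noindent\emph{Even $\lambda$.}
Here $(\lambda,\varepsilon)=(2,-2),(2,1),(4,-1)$ or $(4,2)$. Use $\I_{pr}$, $\I_{pr}+pqr$, $\I_{pr}+\I_{qr}+pqr$ and $\J_{pq}$, respectively. Each has $\sigma=|\varepsilon|+2$.

\medskip\noindent\emph{Odd $\lambda$.}
Here $\lambda=2k+1$ and $-3m-1+k\le\varepsilon\le3m-1+k$. For $0\le j\le m$, put $\W_{2j}=\cL_j$ and $\W_{2j+1}=\cL_j+pqr$. Relative to $\lambda=1$, the system $\W_i$ has $\varepsilon=-3m-1+3i$ and $\sigma\le v/2+1$. It has a pair of defect $1$ if $i\ge1$, and a pair of defect $-1$ if $i\le2m$. Use
$$\begin{array}{l@{\qquad}l@{\qquad}l}
\lambda=1: & \W_i, & 0\le i\le2m;\\
\lambda=3: & \W_i+\I_e, & 1\le i\le2m+1,\ \text{where $e$ has defect $1$ in }\W_i;\\
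\lambda=5: & \W_i+\J_e, & 0\le i\le2m,\ \text{where $e$ has defect $-1$ in }\W_i.
\end{array}$$
In the last two rows, the defects are those of $\W_i$ with the sign at $e$ reversed. So $\sigma$ is unchanged, and $\varepsilon$ changes by $-2$ and $+2$, respectively. The three rows thus give exactly the required values of $\varepsilon$, and the systems are tight by Lemma \ref{tight}(ii).
\end{proof}

\section{Conclusion}

We can now assemble the main results.

\begin{theorem}\label{main}
For all $v\ge3$ and $b\ge0$, there is a TS$(v;b)$ that minimizes each of $S_1,S_2,S_3$. It can be chosen to be an NWBTS$(v;b)$ if (C1) or (C2) holds, and it is a WBTS$(v;b)$ otherwise.
\end{theorem}

\begin{proof}
Let $v\ge4$, and suppose first that $b\le\frac12\binom v3$. By Lemmas \ref{not2} and \ref{is2} and Corollary \ref{upgrade}, there is a tight, simple, $1$-balanced system $\F$. It minimizes $S_1$, $S_2$ and $S_3$. If neither (C1) nor (C2) holds, it is well-balanced. Otherwise it remains to check the shape of $D$.

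Under (C2), all defects lie in $\{0,\pm1\}$. By (\ref{e2}), every point has odd degree in $D$, and $D$ has at most $v/2+1$ edges. So $D$ is a perfect matching or the disjoint union of a matching and a $K_{1,3}$. Suppose that the three edges of the star have the same sign. As $|\varepsilon|<v/2$, some edge of the matching has the opposite sign. By (\ref{e2}), the degrees in $\F$ of the centre of the star and of an end of that edge differ by $2$, contradicting $1$-balance. Hence $\F$ is an NWBTS.

Under (C1), we have $\sigma=3$ or $4$. If all defects lie in $\{0,\pm1\}$, then every point has even degree in $D$, so $D$ is a triangle or a $4$-cycle, as required. Otherwise one pair $xz$ has defect $\pm2$ and all other defects are zero. Choose a point $y\ne x,z$. In $G_{xy}$ we have $d(z)=\pm2$ and $d=0$ elsewhere, so the component of $z$ is bad. By Lemma \ref{euler}(iii), recolour it so that $d(u)=2$ at some vertex $u\ne z$ and $d=0$ elsewhere. This preserves $S_2$ and does not increase $S_3$, so the new system is tight and simple. Its defects are $\delta_{xz}=\delta_{yz}=\pm1$, $\delta_{xu}=1$ and $\delta_{yu}=-1$. Thus its defect graph is a $4$-cycle, and it is $1$-balanced by (\ref{e2}).

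For general $b$, write $b=a\binom v3\pm b_0$, where $a\ge0$ and $0\le b_0\le\frac12\binom v3$. Take every triple $a$ times, and add or remove the blocks of the simple system just found for $b_0$. The result is $1$-balanced and $3$-balanced. Its pair degrees are $a(v-2)\pm\lambda_{xy}$, so it is tight by Lemma \ref{tight}(iii). Each of (C1), (C2) holds for $b$ exactly when it holds for $b_0$, and the defect graph is the same up to a reversal of all signs.
\end{proof}

Combining Theorem \ref{main} with Lemma \ref{var} settles Conjecture \ref{conj} for $k=3$.

\begin{theorem}\label{final}
An optimal data placement TS$(v;b)$ exists for all $v\ge3$ and $b\ge0$.
\end{theorem}

Theorems \ref{main} and \ref{final} contain the two main theorems of \cite{LZ}, together with the cases left open there. Theorem \ref{main} also contains the existence theorem of \cite{WGC}. Taking $3b=\lambda N$ with $\lambda(v-1)$ even and $0\le\lambda\le v-2$, it gives Dehon's theorem \cite{Dehon} on the existence of simple triple systems of index $\lambda$. The argument relies on the fact that the blocks through a point form a graph, and it does not address Conjecture \ref{conj} for $k\ge4$.

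\end{document}
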